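# One generic source determines all coefficients in the electroseismic inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroseismic imaging provides the internal datum $LE$, where $E$ solves the time-harmonic Maxwell equations and $L$ is an unknown coupling coefficient. Chen and de Hoop recover $L$ and the complex permittivity $\gamma$ from two specially constructed sources, assuming that the permeability $\mu$ is known. We show that one generic source determines $L$, $\gamma$ and $\mu$, up to unavoidable constants. The source may be supported in any open part of the boundary, and the determination is local. For a random source it is almost surely Hölder stable with every exponent below one. Two random sources give Lipschitz stability up to the boundary, without convexity.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^3$ be a smooth bounded connected domain and fix $\omega>0$. Consider

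$$M_{\gamma,\mu}E:=\operatorname{curl}(\mu^{-1}\operatorname{curl}E)-\omega^2\gamma E=0. \tag{1}$$

Unless stated otherwise, $\gamma,\mu\in C^\infty(\overline\Omega)$. We assume that $\mu>0$ and $\operatorname{Re}\gamma>0$ on $\overline\Omega$, and that (1) has no nonzero solution with zero tangential trace.

Fix a nonempty open set $\Gamma\subset\partial\Omega$. Let $X$ be the Fréchet space of smooth complex tangential fields supported in $\overline\Gamma$. For a *source* $G\in X$, let $E_G$ be the solution of (1) with tangential trace $G$. The datum is $\Sigma=LE_G$.

A *random source* is a series $G=\sum_j g_j\phi_j$. Here the $g_j$ are independent standard complex Gaussians, the $\phi_j$ span a dense subspace of $X$, and $\sum_j\|\phi_j\|_{C^m}<\infty$ for every $m$. Its law does not depend on the medium. A set of sources is *generic* if it is comeagre in $X$ and has probability one for every such law.

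### Previous results

To my knowledge, the best results for this problem are the following.

* Chen and Yang [2] recover $L$ and the conductivity from two sources, when $\mu$ is constant and the real permittivity is known.
* Chen and de Hoop [1] recover $(L,\gamma)$ from two sources, when $\mu$ is variable but known. They assume $\gamma,\mu\in H^{17/2+\iota}\subset C^7$ for some $\iota>0$. The sources must be close to traces of complex geometrical optics solutions, which depend on the unknown medium. For convex $\Omega$ and $s\ge3$ they obtain
$$\|L-\tilde L\|_{C^{s-1}}+\|\gamma-\tilde\gamma\|_{C^{s-3}}\le C\|\Sigma-\tilde\Sigma\|_{C^{s+1}}. \tag{2}$$
This holds on a subdomain with two sources, and on all of $\Omega$ with six.
* Alberti [3] allows rougher coefficients and uses six explicit sources at finitely many frequencies, when $\mu=1$ and the conductivity is nearly constant.

A time-domain problem with different data is treated in [4]. Generic and random sources were used for scalar hybrid problems in [5, 6]. Uniqueness from one random experiment was recently proved for several other inverse problems in [7], under finite-dimensional priors. No such prior is used here.

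### New results

A *competitor* on an open set $U$ is a tuple $(\tilde L,\tilde\gamma,\tilde\mu,\tilde E)$ such that $\tilde L$ is continuous, $\tilde\gamma\neq0$ and $\tilde\mu>0$ are smooth, and $M_{\tilde\gamma,\tilde\mu}\tilde E=0$ in $U$. No boundary condition is imposed on $\tilde E$. Both $L$ and $\tilde L$ may be complex valued.

**Theorem 1 (uniqueness from one source).**

(a) *For every medium $(\gamma,\mu)$ there is a generic set of sources $G$ with the following property. Let $U\subset\Omega$ be open and connected, and let $L$ be continuous and nonzero on a dense subset of $U$. If a competitor on $U$ satisfies $\tilde L\tilde E=LE_G$, then there are constants $c\in\mathbb C\setminus\{0\}$ and $\lambda>0$ such that*
$$\tilde E=cE_G,\qquad \tilde L=L/c,\qquad \tilde\mu=\lambda\mu,\qquad \tilde\gamma=\gamma/\lambda\qquad\text{in }U.$$

(b) *If $L,\tilde L$ are real and $\tilde\mu=\mu$, the same holds when $\gamma,\tilde\gamma,\mu$ are only of class $C^5$.*

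If $U=\Omega$ and $\tilde E$ also has trace $G$, then $c=1$. The value of $\mu$ at one point gives $\lambda=1$. Thus the six real components of one datum determine five unknown real functions. Part (b) shows that, for real $L$, the uniqueness theorem of [1] holds with one source and with less regular $\gamma$ and $\mu$.

For the stability results, let $U$ be a smooth connected domain such that either $\overline U\subset\Omega$, or $U=\Omega$ and $\Gamma=\partial\Omega$. Let $L\in C^\infty(\overline U)$ be nowhere zero and fix $x_0\in\overline U$. A family of competitors is *bounded* if $\tilde L^{\pm1}$, $\tilde\gamma^{\pm1}$, $\tilde\mu^{\pm1}$ and $\tilde E$ range over a bounded subset of $C^\infty(\overline U)$. Write
$$\|\cdot\|_s=\|\cdot\|_{C^s(\overline U)},\qquad \tilde\Sigma=\tilde L\tilde E,\qquad d_0=|L-\tilde L|(x_0)+|\mu-\tilde\mu|(x_0).$$

**Theorem 2 (stability from one source).** *For a random source the following holds almost surely. For every bounded family, every integer $s\ge0$ and every $\theta\in(0,1)$, there is $C$ such that*
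$$\|L-\tilde L\|_s+\|\mu-\tilde\mu\|_s+\|\gamma-\tilde\gamma\|_s\le C\big(\|\Sigma-\tilde\Sigma\|_0+d_0\big)^\theta .$$

**Theorem 3 (Lipschitz stability from two sources).** *For two independent random sources the following holds almost surely. For every bounded family of competitors, now carrying two fields $\tilde E_1,\tilde E_2$, and every integer $s\ge2$, there is $C$ such that, with norms on $U$,*
$$\|L-\tilde L\|_{W^{s,4}}+\|\mu-\tilde\mu\|_{W^{s,4}}+\|\gamma-\tilde\gamma\|_{W^{s-2,4}}\le C\Big(\sum_{j=1}^2\|\Sigma_j-\tilde\Sigma_j\|_{W^{s+1,4}}+d_0\Big).$$

By Sobolev embedding, Theorem 3 gives (2) on the whole domain with two sources instead of six, without convexity, and with $\mu$ unknown. Unlike [1], Theorems 2 and 3 assume $C^\infty$ coefficients. I do not claim the endpoint $\theta=1$ for one source, or that the generic set is open. Section 7 shows that Theorem 1 fails for some sources, and that its local statement fails if $\tilde\mu$ may be complex.

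### Method

We compare two dimensions. All Taylor polynomials allowed by Maxwell's equations at a point are attained by the fields $E_G$. Those compatible with a nontrivial competitor form a set of smaller dimension.

The first fact uses the Lax–Malgrange approach to Runge approximation; see [8, 9] for Maxwell's equations. Bounding spaces of jets by symbols is classical in the formal theory of differential equations, and its use for generic operators is in the spirit of Gromov [10, §2.3.8]. Theorem 3 also uses the approach to hybrid problems through overdetermined elliptic systems, as in Bal [11].

Throughout, dot and cross products are complex bilinear. We write $B=\operatorname{curl}E$ and $T\xi=(\xi\cdot\nabla)E$, and $T^\circ$ is the trace-free part of the matrix $T$. Standard facts on semialgebraic sets can be found in [13].

## 2. Jets of Maxwell fields

We use two facts about homogeneous polynomials of degree $k$ in three variables.

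* **(P1)** If $g\ne0$ is homogeneous of degree $l$, the kernel of $g(\partial)$ in degree $k$ has complex dimension at most $lk+1$.
* **(P2)** If $g_1,g_2$ are nonzero, coprime and homogeneous of degrees $l_1,l_2$, their common kernel in degree $k$ has complex dimension at most $l_1l_2$.

Indeed, these kernels are dual to the degree $k$ parts of $\mathbb C[\xi]/(g)$ and $\mathbb C[\xi]/(g_1,g_2)$. The Hilbert series of these rings are $(1-z^l)/(1-z)^3$ and $(1-z^{l_1})(1-z^{l_2})/(1-z)^3$. We will also use that $\xi\cdot\xi$ is irreducible.

Let $\mathcal H_k$ be the space of harmonic homogeneous polynomials of degree $k$, of dimension $2k+1$. By (P2), $\partial_1:\mathcal H_k\to\mathcal H_{k-1}$ is onto. Hence
$$\mathcal M_k=\{e\in\mathcal H_k^3:\operatorname{div}e=0\}$$
has complex dimension $4k+4$ for $k\geq1$, and dimension $3$ for $k=0$.

Put $\alpha=\nabla\gamma/\gamma$ and $\beta=-\nabla\mu/\mu$. Solutions of (1) satisfy
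$$\operatorname{div}E=-\alpha\cdot E,\qquad \Delta E=-\nabla(\alpha\cdot E)+\beta\times B-\omega^2\mu\gamma E. \tag{3}$$
The second equation gives unique continuation from open sets. It also gives interior $C^{n,1/2}$ estimates when $\gamma,\mu\in C^{n+1}$.

Let $J_n(x)$ be the space of $n$-jets at $x$ that satisfy the first equation in (3) with its derivatives up to order $n-1$, and the second with its derivatives up to order $n-2$. It depends only on the $n$-jet of $(\gamma,\mu)$ at $x$. The space $J_1(x)$ is freely parametrized by $E(x)$ and $T^\circ(x)$.

**Lemma 4.** *Let $n\ge3$, $\gamma,\mu\in C^{n+1}$ and $x\in\Omega$. Then*
$$\dim_{\mathbb R}J_n(x)=22+\sum_{k=2}^n(8k+8). \tag{4}$$
*The map $G\mapsto j^nE_G(x)$ from $X$ to $J_n(x)$ is onto, as is the projection $J_n(x)\to J_1(x)$. For smooth coefficients and $\Gamma=\partial\Omega$, this also holds for $x\in\partial\Omega$.*

*Proof.* The kernel of $J_k\to J_{k-1}$ is $\mathcal M_k$. This gives "$\le$" in (4), and equality forces all these projections to be onto.

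*Local solutions.* On the unit ball put $\mu_\delta(y)=\mu(x+\delta y)$ and $\gamma_\delta(y)=\gamma(x+\delta y)$. Let $V_0$ be the space of divergence-free fields in $H_0(\operatorname{curl})$. Given $e\in\bigoplus_{k\le n}\mathcal M_k$, we seek $E_\delta=e+W+\nabla\psi$, with $(W,\psi)\in V_0\times H^1_0$, such that
$$\int\mu_\delta^{-1}\operatorname{curl}E_\delta\cdot\operatorname{curl}W'=\delta^2\omega^2\int\gamma_\delta E_\delta\cdot W',\qquad \int\gamma_\delta E_\delta\cdot\nabla\psi'=0$$
for all $(W',\psi')\in V_0\times H_0^1$.

At $\delta=0$ this system decouples. It is invertible by the Friedrichs and Poincaré inequalities, and its solution is $W=0$, $\psi=0$. The system is norm continuous in $\delta$. So it is solvable for small $\delta$, and $E_\delta\to e$ in $H(\operatorname{curl})$.

Since $H_0(\operatorname{curl})=V_0\oplus\nabla H^1_0$, the field $E_\delta$ solves the rescaled equation (1). By interior estimates its $n$-jet at $0$ converges to that of $e$. Letting $e$ run through a basis proves (4). It also shows that every element of $J_n(x)$ is the jet of a solution defined near a fixed closed ball $\overline D\subset\Omega$ centred at $x$.

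*Global solutions.* Let $\mathfrak a$ be the symmetric bilinear form of (1). Let $V$ be the closure in $H(\operatorname{curl},\Omega)$ of the fields with trace in $X$. The map $V\to H_0(\operatorname{curl})^*$ defined by $\mathfrak a$ has closed range, since its restriction to $H_0(\operatorname{curl})$ is Fredholm. By well-posedness, the fields $E_G$ are dense in its kernel.

Suppose $f\in L^2(D)^3$ annihilates all $E_G$. The closed range theorem gives $W\in H_0(\operatorname{curl})$ with
$$\mathfrak a(E,W)=\int_Df\cdot E\qquad\text{for all }E\in V.$$
Extend the coefficients slightly beyond $\overline\Omega$. The extension of $W$ by zero solves (1) across $\Gamma$. By unique continuation, $W=0$ in the connected set $\Omega\setminus\overline D$.

If $E'$ is a solution near $\overline D$ and $\chi$ is a cutoff equal to one near $\overline D$, then $\int_Df\cdot E'=\mathfrak a(\chi E',W)=0$. So $E'$ is an $L^2(D)$ limit of fields $E_G$. By interior estimates, the image of $G\mapsto j^nE_G(x)$ is dense in the finite-dimensional space $J_n(x)$, hence equal to it.

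If $x\in\partial\Omega$ and $\Gamma=\partial\Omega$, apply the argument to all solutions in a slightly larger domain $\Omega'$, with $V=H(\operatorname{curl},\Omega')$. This needs only the Fredholm property on $\Omega'$. Every solution in $\Omega'$ restricts to some $E_G$. ∎

Consequently, for a random source, $j^nE_G(x)$ is a nondegenerate Gaussian vector in $J_n(x)$. In the setting of Theorems 2 and 3 its covariance is continuous on $\overline U$, so its density is bounded uniformly in $x\in\overline U$.

Define
$$h=E\cdot B,\qquad \eta=iE\times\overline E\in\mathbb R^3,\qquad Q(\xi)=E\cdot(\xi\times T\xi).$$
Call a jet of $E$ *regular* if
$$h\ne0,\qquad Q(\eta)\ne0,\qquad B\times\overline E\ne0.$$
For a regular jet $\eta\ne0$, so $E$ and $\overline E$ are linearly independent. The values $E=(1,i,0)$ and $T^\circ\xi=(\xi_3,0,0)$ give a regular jet. Hence the irregular jets lie in a proper real algebraic subset of $J_n(x)$.

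## 3. The dimension count

### The comparison identity

Let $E$ solve (1) and let $u$ be a nowhere vanishing function. Put
$$p=\nabla u/u,\qquad q=\nabla\log(\mu/\tilde\mu),\qquad w=E\cdot p .$$
The fields $p$ and $q$ are curl free, and $q$ is real. For $t\in\{0,1\}$ define
$$R_t=\nabla w-2Tp+q\times B+\big(\operatorname{div}E+\beta\cdot E+t(w+q\cdot E)\big)p.$$
Then
$$\frac{\tilde\mu}{u}M_{\tilde\gamma,\tilde\mu}(uE)=R_1-\Lambda E,\qquad \Lambda=\omega^2(\tilde\mu\tilde\gamma-\mu\gamma)+\operatorname{div}p+(p+q+\beta)\cdot p. \tag{5}$$

To check this, note that the left side equals
$$(\nabla+p+q+\beta)\times(B+p\times E)-\omega^2\tilde\mu\tilde\gamma E.$$
Now use $\operatorname{curl}B+\beta\times B=\omega^2\mu\gamma E$, the triple product formula, and
$$\operatorname{curl}(p\times E)+p\times B=\nabla w-2Tp+p\operatorname{div}E-E\operatorname{div}p.$$

Thus a competitor with $\tilde E=uE$ satisfies $E\times R_1=0$. The linearization of this equation is $E\times R_0=0$.

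### Four systems

We regard $E$ as one of the unknowns. Each system below consists of first-order equations and of conditions imposed at the point $x$. In all four, the jet of $E$ at $x$ is required to be regular.

* **I** ($t=0$ or $1$). The other unknowns are complex functions $a,w$ and a real function $b$, with $p=\nabla a$ and $q=\nabla b$. The equations are $E\cdot p-w=0$ and $E\times R_t=0$. The conditions are $2p+q\ne0$ and $(B+t\,p\times E)\times\overline E\ne0$.
* **II** ($t=0$ or $1$). The other unknown is a real field $p$, with $q=-2p$ and $w=E\cdot p$. The equations are $\operatorname{curl}p=0$ and $E\times R_t=0$. The condition is $p\ne0$.
* **III**. The other unknown is a complex function $a$. The equation is $(B+\nabla a\times E)\times\overline E=0$.
* **IV**. This is II with $t=1$ and with $q=0$ in place of $q=-2p$.

For each system, let $S_n$ be the set of $n$-jets at $x$ of all the unknowns such that the jet of $E$ lies in $J_n(x)$, the conditions hold, and the equations hold with their derivatives up to order $n-1$. This set is real semialgebraic.

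**Proposition 5.** *We have $\dim S_n<\dim_{\mathbb R}J_n(x)$ for I, II and III when $n=51$, and for IV when $n=3$. Hence the projection of $S_n$ to $J_n(x)$ lies in a proper real algebraic subset.*

*Proof.* Let $k\ge2$. After $k-1$ differentiations, the equations are affine in the derivatives of order $k$. The coefficients of these derivatives depend only on the 1-jet. So each nonempty fibre of $S_k\to S_{k-1}$ is an affine space. Its direction space consists of the homogeneous polynomial solutions of degree $k$ of the principal part of the linearized system, with coefficients frozen at $x$. If $d_k$ bounds the real dimension of this space, then
$$\dim S_n\le\dim S_1+\sum_{k=2}^nd_k. \tag{6}$$

In the rest of the proof $E,B,T,p,q$ denote frozen values. The variation of $E$ is $e\in\mathcal M_k$, and other variations carry hats. Since $\operatorname{curl}\operatorname{curl}e=0$, we have $\operatorname{curl}e=\nabla\varphi$ for a unique $\varphi\in\mathcal H_k$. If $\varphi=0$, then $e\in\nabla\mathcal H_{k+1}$, a space of complex dimension $2k+3$. Each count below is a repeated application of rank–nullity.

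**System I.** Put $r=2p+q\neq0$ and $B'=B+t\,p\times E$. Then $E\cdot B'=h$. We use
$$q\times\operatorname{curl}e=\nabla(q\cdot e)-(q\cdot\nabla)e,\qquad \nabla\hat b\times(p\times E)=(E\cdot\nabla\hat b)p-(p\cdot\nabla\hat b)E .$$
The frozen equations become $E\cdot\nabla\hat a=0$ and $E\times Y=0$, where
$$Y=\nabla(\hat w+q\cdot e+\sigma\hat a)-(r\cdot\nabla)e+\nabla\hat b\times B'-2T\nabla\hat a$$
and $\sigma$ is a constant. Since $Y$ is a scalar multiple of the constant vector $E$, we have $E\cdot\operatorname{curl}Y=0$. That is,
$$(r\cdot\nabla)(E\cdot\nabla)\varphi=P(\partial)\hat b-2Q(\partial)\hat a,\qquad P(\xi)=(E\cdot\xi)(B'\cdot\xi)-h\,\xi\cdot\xi. \tag{7}$$

Put $g=(E\cdot\xi)P$, and let $\bar g$ be the polynomial with conjugate coefficients. Applying $\Delta(E\cdot\nabla)$ to (7) gives $g(\partial)\Delta\hat b=0$. Since $\hat b$ is real, also $\bar g(\partial)\Delta\hat b=0$.

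We claim that $g_0=\gcd(g,\bar g)$ has degree at most one. The forms $E\cdot\xi$ and $\overline E\cdot\xi$ are independent and vanish at $\eta$, whereas $P(\eta)=-h|\eta|^2\ne0$. So neither form divides $P$ or $\overline P$, and $g_0=\gcd(P,\overline P)$. Suppose $\overline P=cP$ for a constant $c$. Evaluation at $\eta$ gives $\bar h=ch$, and therefore
$$(\overline E\cdot\xi)(\overline{B'}\cdot\xi)=c\,(E\cdot\xi)(B'\cdot\xi).$$
Both sides are nonzero because $h\ne0$. Unique factorization then forces $B'\parallel\overline E$, which is excluded. This proves the claim.

We now count.

1. The polynomial $g_0(\partial)\Delta\hat b$ is annihilated by the operators with coprime symbols $g/g_0$ and $\bar g/g_0$. By (P1) and (P2), the possible real $\hat b$ form a space of real dimension at most $(3k+1)+9$.
2. If $\hat b=0$, applying $E\cdot\nabla$ to (7) gives $(r\cdot\nabla)(E\cdot\nabla)^2\varphi=0$. As $\varphi$ is harmonic, it has at most $6$ complex parameters.
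3. If also $\varphi=0$, then $Q(\partial)\hat a=E\cdot\nabla\hat a=0$. These symbols are coprime because $Q(\eta)\ne0$. So $\hat a$ has at most $2$ complex parameters, and $e$ has at most $2k+3$.
4. If $\hat b$, $\hat a$ and $e$ vanish, then $E\times\nabla\hat w=0$. This leaves one complex parameter.

Hence we may take
$$d_k=3k+10+2\big(6+2+(2k+3)+1\big)=7k+34.$$
Also $\dim S_1\le22+20$. By (4) and (6),
$$\dim S_{51}-\dim_{\mathbb R}J_{51}\le20+\sum_{k=2}^{51}(26-k)=-5 .$$

**System II.** Here $\hat p=\nabla\hat a$, with $\hat a$ real of degree $k+1$. The frozen equation is
$$E\times\nabla(E\cdot\nabla\hat a-p\cdot e)=0. \tag{8}$$
The polynomial in parentheses has at most one complex parameter. If it vanishes, then $\Delta\hat a$ is annihilated by $E\cdot\nabla$ and, being real, by $\overline E\cdot\nabla$. By (P2), $\hat a$ then has at most $1+(2k+3)$ real parameters.

If also $\hat a=0$, then $p\cdot e=0$. Rotate the real vector $p$ onto the third axis, so that $e=(e_1,e_2,0)$. Such fields in $\mathcal M_k$ form a space of complex dimension $2(2k+1)-(2k-1)=2k+3$.

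Thus $d_k=6k+12$. Since $p$ is real and its derivative is symmetric, $\dim S_1\le22+9$. The assertion follows from (4) and (6).

**System III.** The frozen equation says that $\nabla\varphi+\nabla\hat a\times E=\ell\,\overline E$ for a polynomial $\ell$. Taking the product with $E$ gives $\ell|E|^2=E\cdot\nabla\varphi$. Taking the divergence gives $\overline E\cdot\nabla\ell=0$. So $(\overline E\cdot\nabla)(E\cdot\nabla)\varphi=0$, and $\varphi$ has at most $4$ complex parameters.

If $\varphi=0$, then $\ell=0$ and $\nabla\hat a\times E=0$. So $\hat a$ has one complex parameter, and $e$ has $2k+3$. Thus $d_k=4k+16$ and $\dim S_1\le22+8$, which suffices.

**System IV.** Again $\hat p=\nabla\hat a$ with $\hat a$ real. The frozen equation is
$$E\times\big(\nabla(E\cdot\nabla\hat a+p\cdot e)-2(p\cdot\nabla)e\big)=0.$$
As in (7), this gives $(p\cdot\nabla)(E\cdot\nabla)\varphi=0$. So $\varphi$ has at most $8$ real parameters.

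If $\varphi=0$, then $e=\nabla\psi$ with $\psi$ harmonic, and the equation becomes (8). As before, the polynomial in parentheses contributes $2$ real parameters, and then $\hat a$ contributes at most $2k+4$. When both vanish, $p\cdot\nabla\psi=0$, which leaves at most $4$ real parameters.

Thus $d_k=2k+18$, and
$$\dim S_3\le31+22+24=77<78=\dim_{\mathbb R}J_3 .$$

Finally, projection does not increase the dimension of a semialgebraic set, and taking the Zariski closure preserves it. ∎

## 4. Proof of Theorem 1

**(a)** Let $n=51$ and fix a countable dense set $\mathcal D\subset\Omega$. For $x\in\mathcal D$, choose a proper real algebraic subset $Z_x\subset J_n(x)$ containing the irregular jets and the projections of the sets $S_n$ for I, II and III, with both values of $t$. Put
$$\mathcal G=\{G\in X:\ j^nE_G(x)\notin Z_x\text{ for all }x\in\mathcal D\}.$$
By Lemma 4, each of these countably many conditions is open, dense and of probability one. So $\mathcal G$ is generic. Fix $G\in\mathcal G$ and write $E=E_G$.

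**Rigidity.** *Let $t\in\{0,1\}$. Let $p,q$ be smooth curl-free fields on an open subset of $\Omega$, with $q$ real, and put $w=E\cdot p$. If $E\times R_t=0$, then $p=q=0$.*

Suppose not. Choose a ball on which $(p,q)$ never vanishes, and write $p=\nabla a$, $q=\nabla b$ there.

If $2p+q\equiv0$ on the ball, then $p$ is real and nonzero. So II holds at every point of $\mathcal D$ in the ball. Otherwise shrink the ball so that $2p+q$ never vanishes. If $t=0$, then I holds at its points in $\mathcal D$.

If $t=1$, consider $(B+p\times E)\times\overline E$. Either it vanishes identically on the ball, and III holds at the points of $\mathcal D$ there, or it is nonzero on a smaller ball, and I holds at the points of $\mathcal D$ in that ball.

In every case $j^nE(x)\in Z_x$ for some $x\in\mathcal D$. This contradiction proves rigidity.

Now suppose $\tilde L\tilde E=LE$ in $U$. The open set $U'=\{x\in U:LE\ne0\}$ is dense, because $E\ne0$ on $\mathcal D$. On $U'$ we have $\tilde E=uE$ with $u=L/\tilde L\neq0$. The function $u$ is smooth, since $E$ and $\tilde E$ are.

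By (5) and rigidity, $p=q=0$ on $U'$. Then (5) gives $\tilde\mu\tilde\gamma=\mu\gamma$ there. By continuity and connectedness, $\tilde\mu=\lambda\mu$ and $\tilde\gamma=\gamma/\lambda$ throughout $U$.

So $E$ and $\tilde E$ solve the same equation. Since $p=0$, we have $\tilde E=cE$ on a ball, and hence on $U$ by unique continuation. Finally $\tilde L=L/c$ on $U'$, and on $U$ by continuity.

**(b)** Take $n=3$ and define $Z_x$ using the irregular jets and system IV. Now $E,\tilde E\in C^4$, so $p$ is a real $C^3$ field on $U'$, and $q=0$. If $p\not\equiv0$, then IV holds at a point of $\mathcal D$, which is impossible. The rest of the proof is unchanged. ∎

## 5. Proof of Theorem 2

We use three standard results.

* **Tubes** [14]. In a fixed ball of $\mathbb R^N$, the $\varepsilon$-neighbourhood of the zero set of a nonzero polynomial of degree at most $l$ has volume at most $C\varepsilon$ for $\varepsilon\le1$. The constant depends only on $N$, $l$ and the radius.
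* **Sampling** (local polynomial reproduction [15, Chapter 3] and Taylor's formula). For each $m$ and all small $\rho$, every finite $\rho$-net $\mathcal N$ of $\overline U$ satisfies $\|f\|_0\le C_m(\max_{\mathcal N}|f|+\rho^m\|f\|_m)$.
* **Bulinskaya's lemma** [16, Proposition 6.11]. Suppose a $C^1$ random map from a $k$-dimensional manifold to $\mathbb R^l$ has values with locally uniformly bounded densities. If $l>k$, it almost surely has no zero.

In particular, $E=E_G$ almost surely has no zero on $\overline U$, since $6>3$.

Let $n=51$, and write $R_0(p,q)$ for $R_0$ with $w=E\cdot p$. This expression is linear in $(p,q)$.

**Lemma 6.** *Almost surely there is $\kappa>0$ with the following property. For each integer $m\geq1$ there are $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all curl-free $p,q\in C^\infty(\overline U)$ with $q$ real,*
$$\|2p+q\|_0\le C\big(\varepsilon\|(p,q)\|_n+\varepsilon^{-\kappa}\|E\times R_0(p,q)\|_n+\varepsilon^m\|(p,q)\|_{4m}\big). \tag{9}$$
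*If $2p+q\equiv0$, the right side of (9) also bounds $\|p\|_0$.*

*Proof.* The $n$-jets of $(\gamma,\mu)$ on $\overline U$ lie in a compact semialgebraic set $\mathcal C$ on which $\mu>0$ and $\operatorname{Re}\gamma>0$. Each $c\in\mathcal C$ is the jet of a local polynomial medium, so (4) and Proposition 5 apply to it. The spaces $J_n(c)$ are kernels of constant dimension, so they depend continuously and semialgebraically on $c$.

Fix the jet $z\in J_n(c)$ of $E$. The equations of I with $t=0$, differentiated up to order $n-1$, form a real linear system $A(c,z)v=0$ for the $n$-jet $v$ of $(a,w,b)$. Let $\pi v$ be the value of $2p+q$ at the base point. By Proposition 5, for each $c$,
$$\ker A(c,z)\subset\ker\pi\qquad\text{for almost every }z\in J_n(c). \tag{10}$$

Fix an integer $K$. Let $Y(c,\varepsilon,\delta)$ be the set of $z\in J_n(c)$ with $|z|\le K$ for which some unit vector $v$ satisfies
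$$|\pi v|\ge\varepsilon,\qquad |A(c,z)v|\le\delta.$$

For every $\varepsilon>0$ there is $\delta>0$ such that none of the sets $Y(c,\varepsilon,\delta)$, $c\in\mathcal C$, contains an open ball of $J_n(c)$ of radius $\varepsilon$. Otherwise let $\delta\to0$ and pass to limits of the parameters $c$ and of the centres. By compactness of the unit sphere, some $Y(c,\varepsilon,0)$ would contain a ball, contrary to (10).

By the Tarski–Seidenberg theorem, the supremum of the admissible $\delta\le1$ is a positive semialgebraic function of $\varepsilon$. So there is $\kappa>0$ such that $\delta=\varepsilon^\kappa$ is admissible for all small $\varepsilon$.

Every point of $Y=Y(c,\varepsilon,\varepsilon^\kappa)$ is then within distance $\varepsilon$ of the boundary of $Y$ in $J_n(c)$. The sets $Y(c,\varepsilon,\delta)$ form one semialgebraic family, so this boundary lies in the zero set of a nonzero polynomial on $J_n(c)$ of bounded degree. The tube estimate gives $\operatorname{vol}Y\le C\varepsilon$, uniformly in $c$. For $z\notin Y$ with $|z|\le K$, the definition of $Y$ gives
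$$|\pi v|\le\varepsilon|v|+C\varepsilon^{-\kappa}|A(c,z)v|\qquad\text{for all }v. \tag{11}$$

Choose $2^{-j}$-nets $\mathcal N_j$ of $\overline U$ with $O(2^{3j})$ points, and put $\varepsilon_j=2^{-4j}$. The Gaussian densities are uniformly bounded. So the probability that $j^nE(x)$ lies in the corresponding set $Y$, with $\varepsilon=\varepsilon_j$, for some $x\in\mathcal N_j$ is $O(2^{-j})$.

Apply the Borel–Cantelli lemma for every $K$, and then choose $K\ge\sup_{\overline U}|j^nE|$. Almost surely, for all large $j$, (11) holds with $\varepsilon=\varepsilon_j$ at every point of $\mathcal N_j$.

At each such point, take for $v$ the jet of $(a,E\cdot p,b)$, where $a,b$ are local potentials of $p,q$ vanishing at that point. Then $|v|\le C\|(p,q)\|_n$ and $|Av|\le C\|E\times R_0\|_n$. The sampling inequality of order $4m$ gives (9) for $\varepsilon=\varepsilon_j$. Intermediate values of $\varepsilon$ follow after changing $C$.

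For the last assertion, repeat the argument with system II and $t=0$, taking for $\pi v$ the value of $p$. ∎

We now prove the theorem. Assume that $G\in\mathcal G$, that Lemma 6 holds, and that $E$ has no zero on $\overline U$. For a competitor put $u=L/\tilde L$ and define $p,q$ as in Section 3. Since $uE=\tilde E+(\Sigma-\tilde\Sigma)/\tilde L$, identity (5) gives
$$R_1-\Lambda E=F,\qquad F=\frac{\tilde\mu}{u}M_{\tilde\gamma,\tilde\mu}\Big(\frac{\Sigma-\tilde\Sigma}{\tilde L}\Big). \tag{12}$$
On any bounded subset of $C^\infty(\overline U)$, interpolation gives
$$\|f\|_s\le C_{s,\theta}\|f\|_0^\theta\qquad(0<\theta<1). \tag{13}$$

Put $N=\|(p,q)\|_0$ and $d=\|\Sigma-\tilde\Sigma\|_0$. We claim that $N\le Cd^\theta$ for every $\theta\in(0,1)$.

If not, there are $\theta$ and a sequence in the family with $N_i>i\,d_i^\theta$. Since $N_i$ is bounded, $d_i\to0$. A subsequence converges in $C^\infty(\overline U)$ to a competitor with datum $\Sigma$. Theorem 1 then gives $N_i\to0$ along this subsequence.

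Call a sequence $f_i$ *negligible* if it is bounded in $C^\infty(\overline U)$ and $\|f_i\|_0=O(N_i^{1+\tau})$ for some $\tau>0$. By (13), derivatives of negligible sequences are negligible.

The sequence $\Sigma-\tilde\Sigma_i$ is negligible, because $d_i\le N_i^{1/\theta}$. So is the quadratic term $R_1-R_0=(w_i+q_i\cdot E)p_i$. By (12), there is $\tau>0$ with
$$\|E\times R_0(p_i,q_i)\|_n=O(N_i^{1+\tau}).$$

Apply (9) with $\varepsilon=N_i^{\rho}$, where $\rho=\tau/(2\kappa)$, and with $m\ge2/\rho$. By (13), $\|(p_i,q_i)\|_n=O(N_i^{1-\rho/2})$. The three terms in (9) are therefore
$$O(N_i^{1+\rho/2}),\qquad O(N_i^{1+\tau/2}),\qquad O(N_i^2).$$
Thus $r_i=2p_i+q_i$ is negligible. It follows that
$$E\times R_0(-q_i/2,q_i)=E\times R_0(p_i,q_i)-E\times R_0(r_i/2,0)$$
is negligible. The same argument, now using the last assertion of Lemma 6, shows that $q_i$ is negligible. Hence so is $p_i$. This means $N_i=O(N_i^{1+\tau'})$ for some $\tau'>0$, which is impossible since $0<N_i\to0$. The claim is proved.

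Integrating $\nabla u=up$ and $\nabla\log(\mu/\tilde\mu)=q$ from $x_0$ gives
$$\|L-\tilde L\|_0+\|\mu-\tilde\mu\|_0\le C(N+d_0).$$
Since $E$ has no zero, (12) and the formula for $\Lambda$ give
$$\|\tilde\mu\tilde\gamma-\mu\gamma\|_0\le C\big(\|(p,q)\|_1+\|\Sigma-\tilde\Sigma\|_2\big).$$
Combining these bounds with the claim and (13), with exponents sufficiently close to one, proves Theorem 2. ∎

## 6. Proof of Theorem 3

We use Solonnikov's estimate for overdetermined elliptic systems, in the case of no boundary conditions ([12]; see [11, §§2.4–2.5]). Let $\mathcal A$ be a first-order system with smooth coefficients on $\overline U$. Suppose its principal symbol is injective at the following pairs $(x,\xi)$:

* $x\in\overline U$ and $\xi$ is a real unit vector;
* $x\in\partial U$ and $\xi=\xi'+z\nu(x)$, where $\xi'$ is a real unit tangent vector, $\nu$ is the unit normal, and $z\in\mathbb C$.

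Then, for $s\ge2$,
$$\|W\|_{W^{s,4}}\le C\big(\|\mathcal AW\|_{W^{s-1,4}}+\|W\|_{L^4}\big). \tag{14}$$
The second hypothesis gives the Lopatinskii condition. Indeed, the decaying solutions of the frozen half-line problem form a finite-dimensional space invariant under differentiation. If nonzero, this space would contain a pure exponential.

Both families of pairs $(x,\xi)$ have real dimension five. The pairs with $\xi\cdot\xi=0$ are those with $x\in\partial U$ and $z=\pm i$. They form a family of dimension three.

Let $E_1,E_2$ be the two random fields. Almost surely they have no zeros. Let $\Pi(x)$ be the orthogonal projection of $\mathbb C^6$ with kernel spanned by $(E_1(x),E_2(x))$. For $W=(a,b,w_1,w_2)$ put
$$\mathcal AW=\big(E_1\cdot\nabla a-w_1,\ E_2\cdot\nabla a-w_2,\ \Pi(R_0^1,R_0^2)\big),$$
where $R_0^j$ is formed with $E_j$, $w_j$, $p=\nabla a$ and $q=\nabla b$.

**Lemma 7.** *Almost surely $\mathcal A$ satisfies both symbol hypotheses.*

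*Proof.* Suppose the symbol at $(x,\xi)$ has a nonzero kernel. Absorbing multiples of $\hat a\xi$ into $\hat w_j\xi$, we obtain a nonzero $(\hat a,\hat b,\hat w_1,\hat w_2)\in\mathbb C^4$ and a number $\ell\in\mathbb C$ with
$$(\xi\cdot E_j)\hat a=0,\qquad \hat w_j\xi-2\hat aT_j^\circ\xi+\hat b\,\xi\times B_j=\ell E_j\qquad(j=1,2). \tag{15}$$
By Lemma 4, $(E_1,T_1^\circ,E_2,T_2^\circ)(x)$ is a nondegenerate Gaussian vector. We exclude each case by Bulinskaya's lemma.

*Case $\hat a\ne0$.* Normalize $\hat a=1$. The map $S\mapsto S\xi$ from complex symmetric trace-free matrices to $\mathbb C^3$ is onto. Indeed, if $v$ annihilates its range, then $v\otimes\xi+\xi\otimes v$ is a multiple of the identity of rank at most two. It is therefore zero, and $v=0$.

Adding such a matrix to $T_j^\circ$ does not change $B_j$. So (15) consists of $16$ independent real affine conditions on the Gaussian vector. The parameters $(x,\xi,\hat b,\hat w_1,\hat w_2,\ell)$ have real dimension $13<16$.

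*Case $\hat a=0$, $\ell\ne0$.* Normalize $\ell=1$. Then (15) prescribes $E_1$ and $E_2$, giving $12$ independent real conditions. There are $5+6=11$ real parameters.

*Case $\hat a=\ell=0$.* Then $\hat b\ne0$, so $\xi\times(\xi\times B_j)=0$. If $\xi\cdot\xi\ne0$, then $B_j=c_j\xi$ for some $c_j\in\mathbb C$. This gives $12$ real conditions and $5+4=9$ parameters. If $\xi\cdot\xi=0$, then $\xi\cdot B_j=0$. This gives $4$ real conditions and $3$ parameters. ∎

Now restrict to real $b$. If $\mathcal AW=0$, then $W$ is smooth in $U$ by ellipticity, and $E_1\times R_0^1=0$. Rigidity with $t=0$ shows that $a,b$ are constant and $w_1=w_2=0$. The usual compactness argument therefore improves (14) to
$$\|W\|_{W^{s,4}}\le C\big(\|\mathcal AW\|_{W^{s-1,4}}+|a(x_0)|+|b(x_0)|\big). \tag{16}$$

Let $d_*$ be the quantity in parentheses in Theorem 3. Since the family is bounded, it suffices to treat small $d_*$. By Theorem 2, $L/\tilde L$ is then close to one. So we may put
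$$a=\log(L/\tilde L),\qquad b=\log(\mu/\tilde\mu),\qquad w_j=E_j\cdot\nabla a.$$
Theorem 2 also shows that $\|W\|_{W^{s,4}}\to0$ uniformly as $d_*\to0$.

Identity (12) holds for both fields with the same $\Lambda$, so $\Pi$ removes the term containing $\Lambda$. The difference $R_1^j-R_0^j$ is quadratic, and $W^{s-1,4}$ is an algebra. Hence (16) gives
$$\|W\|_{W^{s,4}}\le Cd_*+C\|W\|_{W^{s,4}}^2 .$$
For small $d_*$ the last term is absorbed. This proves the estimates for $L$ and $\mu$.

Finally, (12) gives $\|\Lambda\|_{W^{s-1,4}}\le Cd_*$. The formula for $\Lambda$ in (5) then gives $\|\gamma-\tilde\gamma\|_{W^{s-2,4}}\le Cd_*$. ∎

## 7. Sharpness

**The constants cannot be removed.** Replacing $(\gamma,\mu)$ by $(\gamma/\lambda,\lambda\mu)$ does not change the solutions of (1). Replacing $(L,E)$ by $(L/c,cE)$ does not change $LE$.

**Some nonzero sources fail, even when $\mu$ is known.** Let $\Omega$ be a ball centred at $0$, let $\mu=1$, and let $\gamma$ be a constant with positive real and imaginary parts. With $k^2=\omega^2\gamma$ and $j_1$ the spherical Bessel function,
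$$E=|x|^{-1}j_1(k|x|)\,(-x_2,x_1,0)$$
solves (1). Axisymmetric multiples of $(-x_2,x_1,0)$ are divergence free, and $\Delta$ preserves this class of fields.

Let $u\not\equiv1$ be smooth, real, axisymmetric and $C^2$-close to one, with $u=1$ outside a compact solid torus in $\Omega$ on which $E\ne0$. Then $\operatorname{curl}\operatorname{curl}(uE)=\omega^2\tilde\gamma\,uE$ for a smooth $\tilde\gamma$ close to $\gamma$. The coefficients $(L/u,\tilde\gamma,1)$ give the same datum as $(L,\gamma,1)$ from the same source.

**Local uniqueness needs real permeability.** Let the medium be real analytic, and let $x$ be a point with $h(x)\ne0$. Consider $E\times R_1=0$, with $p=\nabla a$, $q=\nabla b$ and $w=E\cdot\nabla a$, as two equations for *complex* $a$ and $b$.

For a real unit vector $\xi$, these equations are affine in $(\partial_\xi^2a,\partial_\xi b)$. At $\nabla a=0$, their determinant is a nonzero multiple of $(E\cdot\xi)P(\xi)$, with $B'=B$. This is nonzero for some real $\xi$.

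Apply the Cauchy–Kovalevskaya theorem to the resulting first-order system for $(\nabla a,b)$. On the plane through $x$ normal to $\xi$, prescribe $a=\partial_\xi a=0$ and a nonconstant analytic $b$ vanishing to second order at $x$. Put
$$\tilde E=e^aE,\qquad \tilde L=e^{-a}L,\qquad \tilde\mu=e^{-b}\mu,$$
and define $\tilde\gamma$ by $R_1=\Lambda E$. Then $\tilde\gamma(x)=\gamma(x)$. By (5) we obtain a solution near $x$ with the same datum and with $\tilde\mu/\mu$ nonconstant.
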